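\documentclass[12pt,reqno]{amsart}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{conjecture}[thm]{Conjecture}

\newcommand{\E}{\mathbb{E}}
\newcommand{\sm}{\setminus}
\newcommand{\ff}[2]{#1^{\underline{#2}}}
\newcommand{\sur}{\operatorname{sur}}
\newcommand{\Case}[2]{\medskip\noindent {\bf Case #1:} \emph{#2}\smallskip}

\title{Maximum number of colourings: higher connectivity and non-integral values}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
It is shown that, for all integers $x\ge k\ge4$, a 2-connected $k$-chromatic graph on $n$ vertices has at most $(x-1)(x-2)\cdots(x-k+1)\bigl((x-1)^{n-k+1}+(-1)^{n-k}\bigr)$ $x$-colourings, and that the only extremal graph is $K_k$ with one ear. This proves a conjecture of Brown and Erey, which strengthens the generalized Tomescu conjecture. For $\ell$-connected graphs with $\ell\ge3$ we find the first two terms of the maximum as $n\to\infty$, and the unique extremal graph when $\ell\le k$ and $n$ is large. We also answer a question of Knox and Mohar on non-integral $x$. Tomescu's bound fails, for some graph, at every non-integral $x>k$. It holds whenever $x\ge\max\{k,n-1\}$, and this threshold is best possible up to a constant factor.
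\end{abstract}

\maketitle

\section{Introduction}

For a positive integer $x$, an \emph{$x$-colouring} of a graph $G$ gives each vertex one of the colours $1,\dots,x$ so that adjacent vertices receive different colours. The number of $x$-colourings is a polynomial in $x$, the \emph{chromatic polynomial} $P_G(x)$, and so it can be evaluated at any real number. We write $n=|G|$ for the order of $G$ and $\ff{x}{k}=x(x-1)\cdots(x-k+1)$.

Tomescu conjectured that every connected $k$-chromatic graph with $k\ge4$ satisfies
\begin{equation}
   P_G(x)\le \ff{x}{k}\,(x-1)^{n-k},
\label{eq:tomescu}
\end{equation}
first for $x=k$ \cite{To71} and later for all integers $x\ge k$ \cite{To90}. Knox and Mohar proved this for $k=4$ \cite{KM1} and $k=5$ \cite{KM2}. Fox, He, and Manners \cite{FHM} settled the case $x=k$ for all $k$, and the remaining cases $x>k\ge6$ were recently proved by Sun, Wang, and Zeng \cite{SWZ}.

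Equality in (\ref{eq:tomescu}) holds only for $K_k$ with trees appended to its vertices. These graphs have cutvertices when $n>k$, so a better bound should hold for 2-connected graphs. Let $G_{n,k}$ be obtained from $K_k$ by joining two of its vertices by a new path (an \emph{ear}) with $n-k$ internal vertices, and let $G_{k,k}=K_k$. Brown and Erey \cite{BE} proposed the following.

\begin{conjecture}[Brown and Erey, 2015]
\label{conj:BE}
For all integers $x\ge k\ge4$, the graph $G_{n,k}$ has more $x$-colourings than any other 2-connected $k$-chromatic graph of order $n$.
\end{conjecture}

Engbers, Erey, Fox, and He \cite{EEFH} proved the case $x=k$. For $x>k$, Yang \cite{Yang} verified the conjecture for graphs that contain $K_k$ and for graphs with independence number two. Our main result proves it in full, and also covers large real values of $x$. We call a real number $x$ \emph{admissible} for $G$ if $x$ is a positive integer or $x\ge|G|-1$.

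\begin{thm}
\label{thm:main}
Let $k\ge4$, let $G$ be a 2-connected graph with $\chi(G)\ge k$, and let $x\ge k$ be admissible for $G$. Then
\begin{equation}
   P_G(x)\le \ff{(x-1)}{k-1}\bigl((x-1)^{n-k+1}+(-1)^{n-k}\bigr).
\label{eq:main}
\end{equation}
Equality holds if and only if $G$ is isomorphic to $G_{n,k}$.
\end{thm}

Applied to the blocks of a connected graph, Theorem \ref{thm:main} gives (\ref{eq:tomescu}); see Corollary \ref{cor:connected}. Most of the work goes into the following stability version of (\ref{eq:tomescu}).

\begin{thm}
\label{thm:free}
Let $k\ge4$ and let $G$ be a connected graph with $\chi(G)\ge k$ that does not contain $K_k$. If $x\ge k+1$ is admissible for $G$, then
$$
   P_G(x)<\ff{x}{k}\,(x-2)(x-1)^{n-k-1}.
$$
\end{thm}

For $\ell$-connected graphs with $\ell\ge3$, it was proved in \cite{EEFH} that $P_G(k)\le k!(k-1)^{n-k-\ell+1}+O((k-2)^n)$. The extremal graph for $k$-colourings was found there when $n$ is large and either $\ell\le k$ or $\ell>(k-1)(k-2)$, and an extension of the bound to $x$-colourings was conjectured \cite[Conjecture~5.3]{EEFH}. We prove this extension together with a sharp second term.

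Let $m=\min\{k,\ell\}$. The graph $G_{n,k,\ell}$ consists of a clique $K$ of order $k-1$, an independent set $A$ of order $\ell$, and $n-k-\ell+1$ further vertices whose neighbourhood is $A$. Of the vertices in $A$, exactly $\ell-m+1$ are joined to all of $K$, and the other $m-1$ are joined to $K$ by a matching.

\begin{thm}
\label{thm:ell}
Fix integers $x\ge k\ge4$ and $\ell\ge3$. Let $m=\min\{k,\ell\}$, $r=n-k-\ell+1$, and
$$
   c=(2^{\ell-1}-1)(x-k)+(2k-m-1)2^{m-2}-k+1.
$$
As $n\to\infty$, the maximum of $P_G(x)$ over all $\ell$-connected $k$-chromatic graphs of order $n$ is
$$
   \ff{x}{k}\bigl((x-1)^r+c\,(x-2)^r\bigr)+O\bigl((x-3)^r\bigr).
$$
If $\ell\le k$ and $n$ is sufficiently large, then $G_{n,k,\ell}$ is the only graph attaining the maximum.
\end{thm}

Knox and Mohar \cite[Section~5]{KM1} raised the question of whether (\ref{eq:tomescu}), with $k=4$, holds for non-integral $x\ge4$. Brown and Erey \cite{BE} had proved (\ref{eq:tomescu}) for $x\ge n-2+\bigl(\binom n2-\binom k2-n+k\bigr)^2$, and Corollary \ref{cor:connected} lowers this threshold to $\max\{k,n-1\}$. Our last result shows that the answer to the question is negative and that a threshold linear in $n$ is necessary.

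\begin{thm}
\label{thm:real}
Let $k\ge4$.
\begin{itemize}
\item[\rm (a)] For every non-integral $x>k$ and every $\ell$, there are $\ell$-connected $k$-chromatic graphs $G$ for which $P_G(x)/(x-1)^{|G|}$ is arbitrarily large.
\item[\rm (b)] For every sufficiently large $n$, there are a connected $k$-chromatic graph of order $n$ and a real number $x\ge n/500$ for which $(\ref{eq:tomescu})$ fails.
\end{itemize}
\end{thm}

We use two ideas of Fox, He, and Manners \cite{FHM}. One is their entropy bound, the Overprediction Lemma. The other is that in a minimal counterexample, given vertices are unlikely to share a colour. The proofs in \cite{FHM,EEFH,SWZ} expose a colouring in a uniformly random order. Here we use two opposite orderings instead, and for $k\ge5$ we expose only one colour class and apply induction on $k$ to the rest. The case $x=k$ of Theorem \ref{thm:main} is quoted from \cite{EEFH}. For $x>k$ we use no earlier case of either conjecture and no computer calculation.

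\section{Preliminaries}

Graphs are finite and simple. From now on $x\ge4$, and we put
$$
   y=x-1,\qquad z=x-2,\qquad \lambda=\log(y/z).
$$
For an independent set $S$, let $G/S$ be the graph obtained by identifying the vertices of $S$. Note that $\chi(G/S)\ge\chi(G)$.

A graph is \emph{$k$-critical} if it is $k$-chromatic and all its proper subgraphs are $(k-1)$-colourable. For $k\ge4$, such a graph is 2-connected and has minimum degree at least $k-1$. By Brooks' theorem \cite{Brooks}, it has a vertex of degree at least $k$ unless it is $K_k$. No $k$-critical graph has exactly $k+1$ vertices. We also need the following three known results.

\begin{lemma}[Lempel, Even, and Cederbaum \cite{LEC}]
\label{lem:st}
Let $uv$ be an edge of a 2-connected graph. The vertices can be ordered so that $u$ is first, $v$ is last, and every other vertex has both an earlier and a later neighbour.
\end{lemma}

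\begin{lemma}
\label{lem:small}
{\rm (a)} The 4-critical graphs on at most seven vertices are $K_4$, the wheel with five spokes, the Moser spindle, and the Mycielskian of the triangle (see \cite{FHM,KM1}).

{\rm (b)} Every 4-chromatic graph on at most ten vertices contains a triangle \cite{Chvatal}.
\end{lemma}

\begin{thm}[Engbers, Erey, Fox, and He {\cite[Theorem~1.2]{EEFH}}]
\label{thm:EEFH}
If $G$ is 2-connected and $\chi(G)=k\ge4$, then $P_G(k)\le(k-1)!\bigl((k-1)^{n-k+1}+(-1)^{n-k}\bigr)$, with equality if and only if $G\cong G_{n,k}$.
\end{thm}

A \emph{pattern} of $G$ is a partition $\pi$ of $V(G)$ into nonempty independent sets, called its \emph{classes}. We have the polynomial identity
\begin{equation}
   P_G(x)=\sum_\pi \ff{x}{|\pi|},
\label{eq:patterns}
\end{equation}
and all terms of this sum are nonnegative when $x$ is admissible. If $x$ is admissible for $G$, then it is admissible for every smaller graph, and so is $x-1$.

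For a connected graph $G$ we compare $P_G$ with the chromatic polynomial of a tree, and set
$$
   w(G)=w_x(G)=\frac{P_G(x)}{x\,y^{|G|-1}},\qquad t_k=t_k(x)=w_x(K_k)=\frac{\ff{x}{k}}{x\,y^{k-1}}.
$$
Then $w(G)$ is the product of the values of $w$ on the blocks of $G$. In particular, appending a tree does not change it.

\begin{lemma}
\label{lem:subgraph}
If $F$ is a connected subgraph of a connected graph $G$, and $x$ is admissible for $G$, then $0\le w(G)\le w(F)\le1$.
\end{lemma}

\begin{proof}
Append trees to $F$ to obtain a spanning subgraph $F'$ of $G$. Every pattern of $G$ is a pattern of $F'$, so (\ref{eq:patterns}) gives $0\le w(G)\le w(F')=w(F)$. The last inequality follows by comparing $F$ with a single vertex.
\end{proof}

For $r\ge1$ let
$$
   \gamma_r=\gamma_r(x)=\frac{y^r-(-1)^r}{x\,y^{r-1}}=\frac yx-\frac{(-1)^r}{x\,y^{r-1}}.
$$
Then $\gamma_1=1$ and
\begin{equation}
   \frac zy=\gamma_2<\gamma_r\le\gamma_3<1\qquad(r\ge3).
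\label{eq:gamma}
\end{equation}
The formula for the chromatic polynomial of a cycle gives $w(C_{r+1})=\gamma_r$ for $r\ge2$. For $n>k$, the graph $G_{n,k}$ is the union of $K_k$ and a cycle that share one edge, and so $w(G_{n,k})=t_k\gamma_{n-k+1}$. Inequality (\ref{eq:main}) says precisely that $w(G)\le t_k\gamma_{n-k+1}$, and Theorem \ref{thm:free} says that $w(G)<t_kz/y$.

\section{Random patterns}

Suppose that $x$ is admissible for a connected graph $G$ and that $P_G(x)>0$. The \emph{random pattern} of $G$ equals $\pi$ with probability $\ff{x}{|\pi|}/P_G(x)$. For integral $x$, it is the partition into colour classes of a uniformly random $x$-colouring. For an independent set $S$, identity (\ref{eq:patterns}) gives
\begin{equation}
   \Pr[S\text{ lies in one class}]=\frac{P_{G/S}(x)}{P_G(x)}=\frac{w(G/S)}{y^{|S|-1}\,w(G)}.
\label{eq:collision}
\end{equation}
Two vertices \emph{collide} if they lie in the same class.

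We use the following consequence of Jensen's inequality twice. If $\mu$ is a probability distribution on a finite set, and $\nu\ge0$ has total mass at most $1$ and is positive on the support of $\mu$, then
\begin{equation}
   \E_\mu\log(\mu/\nu)\ge0.
\label{eq:gibbs}
\end{equation}

Fix an ordering of $V(G)$. Let $D(u)$ be the number of classes of the random pattern that contain an earlier neighbour of $u$. For integral $x$, the next statement is the Overprediction Lemma of \cite{FHM}.

\begin{lemma}
\label{lem:over}
We have $\log P_G(x)\le\sum_{u\in V(G)}\E\log(x-D(u))$.
\end{lemma}

\begin{proof}
Build a pattern one vertex at a time. Suppose that $j$ classes exist when $u$ is reached. Give weight $1$ to each class that contains no neighbour of $u$, and weight $x-j$ to the option of opening a new class. Choose an option with probability proportional to its weight, and stop if all weights vanish. The weights are nonnegative because $x$ is admissible, and their sum is $x-D(u)$. Hence a pattern $\pi$ with $\ff{x}{|\pi|}>0$ is produced with probability $\nu(\pi)=\ff{x}{|\pi|}/\prod_u(x-D(u))$. Now apply (\ref{eq:gibbs}).
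\end{proof}

Define $\psi(D)=\lambda^{-1}\log\bigl(y/(x-D)\bigr)$ for $D<x$, and call $\E\psi(D(u))$ the \emph{gain} of $u$. If every vertex except the first has an earlier neighbour, then Lemma \ref{lem:over} says that
\begin{equation}
   w(G)\le(z/y)^{\Gamma},
\label{eq:gain}
\end{equation}
where $\Gamma$ is the sum of the gains of all vertices except the first.

The function $\psi$ is increasing and convex, with $\psi(1)=0$, $\psi(2)=1$ and $\psi(3)=1+M$, where
$$
   M=\frac{\log(1+1/(z-1))}{\log(1+1/z)}.
$$
Bernoulli's inequality gives $1<M<z/(z-1)$. By convexity, every integer $D$ with $1\le D<x$ satisfies
\begin{equation}
   \psi(D)\ge D-1\qquad\text{and}\qquad\psi(D)\ge1+M(D-2).
\label{eq:psi}
\end{equation}
Suppose that any two vertices collide with probability at most $p$. The number of classes meeting a set of $j$ vertices is at least $j$ minus the number of colliding pairs in it. Thus, if some $j$ earlier neighbours of $u$ span $e$ edges, then
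\begin{equation}
   \E D(u)\ge j-\Bigl(\binom j2-e\Bigr)p.
\label{eq:pairs}
\end{equation}

As a first application we treat graphs with a clique. For a connected graph $G$ containing $K_k$, define its \emph{surplus} as $\sur_k(G)=|E(G)|-\binom k2-(|G|-k)$. The surplus is zero exactly when $G$ is $K_k$ with appended trees. Note that $\sur_2(G)$ is the number of independent cycles of $G$, and that $t_2=1$.

\begin{lemma}
\label{lem:clique}
Let $k\ge2$, let $G$ be a connected graph containing $K_k$, and let $x\ge\max\{k,5\}$ be admissible for $G$.
\begin{itemize}
\item[\rm (a)] If $\sur_k(G)=1$, then $w(G)\le t_k\gamma_3$.
\item[\rm (b)] If $\sur_k(G)\ge2$, then $w(G)\le t_kz/y$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The blocks of $G$ other than single edges and the clique itself consist of exactly one graph, which is either a cycle or the clique with one ear. In both cases $w(G)=t_k\gamma_r$ for some $r\ge2$, and (\ref{eq:gamma}) applies.

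(b) Suppose that $w(G)>t_kz/y$. Identifying two non-adjacent vertices preserves the clique. So by Lemma \ref{lem:subgraph} and (\ref{eq:collision}), any two vertices collide with probability at most $1/z$. Order the vertices so that the clique comes first and every other vertex has an earlier neighbour. The clique contributes the factor $t_k$ to (\ref{eq:gain}), and the remaining gains are nonnegative.

Since $\sur_k(G)\ge2$, outside the clique there are either two vertices with at least two earlier neighbours each, or one vertex with at least three. By (\ref{eq:psi}) and (\ref{eq:pairs}), the total gain outside the clique is at least $2-2/z$ or $2-3/z$, respectively. Both numbers are at least $1$ because $z\ge3$. Hence $w(G)\le t_kz/y$, a contradiction.
\end{proof}

The next lemma exposes just one class. It passes from $x$ colours to $x-1$ colours and drives the induction on $k$.

\begin{lemma}
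\label{lem:class}
Fix an ordering of $V(G)$, and let $I$ be the class of the random pattern that contains the first vertex. Let $a(I)$ be the number of vertices with an earlier neighbour in $I$, and let $c(I)$ be the number of components of $G-I$. Then
$$
   \log w_x(G)\le\E\Bigl[-\lambda\bigl(a(I)-c(I)\bigr)+\sum_C\log w_{x-1}(C)\Bigr],
$$
where $C$ runs over the components of $G-I$.
\end{lemma}

\begin{proof}
Write $a=a(I)$, $c=c(I)$ and $W=\prod_Cw_{x-1}(C)$. By (\ref{eq:patterns}), the distribution of $I$ is
$$
   \mu(I)=\frac{x\,P_{G-I}(x-1)}{P_G(x)}=\frac{y^c\,z^{n-|I|-c}\,W}{y^{n-1}\,w_x(G)}.
$$
We define a second distribution on the independent sets containing the first vertex by scanning the other vertices in order. A vertex with an earlier neighbour in the set is rejected. Any other vertex is accepted with probability $1/y$. This produces $I$ with probability $\nu(I)=y^{1-|I|}(z/y)^{n-|I|-a}$. Therefore $\mu(I)/\nu(I)=(z/y)^{a-c}\,W/w_x(G)$, and (\ref{eq:gibbs}) completes the proof.
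\end{proof}

\section{Proofs of Theorems \ref{thm:free} and \ref{thm:main}}

We begin with Theorem \ref{thm:free}. Take a counterexample with $k$ as small as possible and, for this $k$ and $x$, with $|G|+|E(G)|$ as small as possible. Thus
$$
   w(G)\ge t_kz/y,\qquad y\ge k\ge4.
$$
By Lemma \ref{lem:subgraph} and minimality, $G$ is $k$-critical. Since $G\ne K_k$, it has a vertex of degree at least $k$. We distinguish three cases.

\Case{1}{$k=4$ and $n\le7$.}

For the three non-complete graphs in Lemma \ref{lem:small}(a), the quotient $P_G(x)/\ff{x}{4}$ equals
$$
   z^2+1,\qquad z(y^2-y+2),\qquad\text{and}\qquad z^3+3z-1,
$$
respectively. These numbers are smaller than $zy$, $zy^2$, and $zy^2$. So none of the three graphs is a counterexample.

\Case{2}{$k=4$ and $n\ge8$.}

\begin{claim}
\label{claim:collide}
Any two vertices collide with probability at most $1/y$.
\end{claim}

Let $G'$ be obtained by identifying two non-adjacent vertices. By (\ref{eq:collision}), it suffices to show that $w(G')\le t_4z/y$. If $G'$ contains no $K_4$, this follows from minimality. Otherwise let $Q$ be a copy of $K_4$ in $G'$; it must contain the new vertex. Let $R=V(G')\sm V(Q)$, so that $|R|\ge3$. A vertex $u\in R$ either has degree at least 3 in $G'$, or has degree 2 and is adjacent to the new vertex. Hence $\deg_{G'}(u)+|N(u)\cap V(Q)|\ge3$. Summing over $R$, we see that at least $3|R|/2$ edges meet $R$. So $\sur_4(G')\ge|R|/2>1$, and Lemma \ref{lem:clique}(b) proves the claim.

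\smallskip

Since $z\ge3$, we have $M<z/(z-1)\le3/2$. Put $\delta=M(1-3/y)$. Then
$$
   0<\delta<\frac{y-1}{y-2}\cdot\frac{y-3}{y}<1-\frac2y.
$$
By (\ref{eq:psi}), (\ref{eq:pairs}) and Claim \ref{claim:collide}, a vertex with one, two, three, or at least four earlier neighbours has gain at least
$$
   0,\qquad 1-1/y,\qquad 1+\delta,\qquad\text{or}\qquad1+2\delta,
$$
respectively. The last two bounds increase by $M/y$ if two of the earlier neighbours are adjacent.

We choose an edge $uv$ as follows. If $n\ge10$, it is arbitrary. If $n\in\{8,9\}$, then $G$ contains a triangle by Lemma \ref{lem:small}(b), and we let $u,v$ be two vertices of smallest degree in this triangle. Apply (\ref{eq:gain}) to the ordering given by Lemma \ref{lem:st} and to its reverse, and let $\Sigma$ be the sum of the two values of $\Gamma$. Then $w(G)\le(z/y)^{\Sigma/2}$. Since $t_4z/y=(z/y)^{3+M}$, we reach a contradiction once we show that $\Sigma>6+2M$.

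Call the vertices other than $u$ and $v$ \emph{inner}. Each neighbour of an inner vertex precedes it in exactly one of the two orderings, and each ordering receives at least one such neighbour. Using $\delta<1-2/y$, we find that an inner vertex of degree 3, 4, or at least 5 contributes at least $1-1/y$, $1+\delta$, or $1+2\delta$ to $\Sigma$, respectively. Each of $u$ and $v$ comes last in one of the orderings. Therefore
$$
   \Sigma\ge(n-2)(1-1/y)+2(1+\delta)+B,
$$
where $B$ is the sum of the following terms:
\begin{itemize}
\item $\delta$ for each of $u,v$ that has degree at least 4;
\item $\delta+1/y$ for each inner vertex of degree 4;
\item $2\delta+1/y$ for each inner vertex of degree at least 5;
\item $2M/y$ if $uv$ lies in a triangle.
\end{itemize}

Some vertex has degree at least 4, so $B\ge\delta$. If $n\ge10$, then $y\ge4$ gives
$$
   \Sigma-6-2M\ge4-\frac8y+M\Bigl(1-\frac9y\Bigr)\ge2-\frac54M>0.
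$$
If $n=9$, then $B\ge\delta+2M/y$, and
$$
   \Sigma-6-2M\ge3-\frac7y+M\Bigl(1-\frac7y\Bigr)\ge\frac54-\frac34M>0.
$$

Finally, let $n=8$. The degree sum is even, so it is at least $26$. If $u$ and $v$ both have degree 3, then there is an inner vertex of degree at least 5 or there are two inner vertices of degree 4. If one of $u,v$ has degree at least 4, then so does the third vertex of the triangle. In every case $B\ge2\delta+1/y+2M/y$, and hence
$$
   \Sigma-6-2M\ge2-\frac5y+M\Bigl(2-\frac{10}y\Bigr)\ge\frac34-\frac12M>0.
$$

\Case{3}{$k\ge5$.}

Now $z\ge4$ and all degrees are at least 4. Let $v$ be a vertex of degree at least $k$, let $S$ be a set of $k$ of its neighbours, and let $I$ be the class of the random pattern that contains $v$. Note that $I\cap S=\emptyset$.

A graph $G'$ obtained from $G$ by identifying an independent triple has $w(G')\le t_k$. This follows from Lemma \ref{lem:subgraph} if $G'$ contains $K_k$, and from minimality otherwise. By (\ref{eq:collision}), any two distinct vertices $u',u''$ other than $v$ satisfy
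\begin{equation}
   \Pr[u',u''\in I]\le\frac1{yz}.
\label{eq:triple}
\end{equation}

Take an ordering from Lemma \ref{lem:st} that starts with $v$. Form a second ordering by keeping $v$ first and reversing the rest. In both orderings, every vertex other than $v$ has an earlier neighbour. For $u\notin I$, let $a(u)\in\{0,\frac12,1\}$ be the proportion of the two orderings in which $u$ has an earlier neighbour in $I$. Then $a(u)\ge\frac12$ if $u$ has a neighbour in $I$. Moreover, $a(u)=1$ if $u\in S$ or if all neighbours of $u$ are in $I$.

Since $I$ is independent, some component $H$ of $G-I$ has $\chi(H)\ge k-1$. Fix one such component for each $I$. Define numbers $g(C)$ for the components of $G-I$ by
$$
   w_{x-1}(H)=t_{k-1}(x-1)\,(z/y)^{g(H)},\qquad w_{x-1}(C)=(z/y)^{g(C)}\quad(C\ne H).
$$
Averaging Lemma \ref{lem:class} over the two orderings gives
\begin{equation}
   w(G)\le t_{k-1}(x-1)\,(z/y)^{\E Z},\qquad\text{where}\quad Z=\sum_{u\notin I}a(u)+\sum_C\bigl(g(C)-1\bigr).
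\label{eq:Z}
\end{equation}
As $t_k(x)=t_{k-1}(x-1)(z/y)^{k-2}$, it remains to prove that $\E Z>k-1$.

We first bound $g$. Let $\varepsilon=\lambda^{-1}\log(1+z^{-3})$. Since $\lambda\ge1/y$, we have $\varepsilon\le y/z^3<\frac12$. Also,
$$
   \gamma_2(x-1)=\frac{z-1}{z}<\frac zy\qquad\text{and}\qquad\gamma_3(x-1)=\frac zy\,(1+z^{-3})=(z/y)^{1-\varepsilon}.
$$
Consider a component $C\ne H$ and apply Lemma \ref{lem:clique} with $2$ and $x-1$ in place of $k$ and $x$. We find that $g(C)=0$ if $C$ is a tree, that $g(C)\ge1-\varepsilon$ if $C$ is unicyclic, and that $g(C)\ge1$ if $C$ has two independent cycles or is a triangle.

If $H$ is $K_{k-1}$ with appended trees, then $g(H)=0$. In all other cases $g(H)\ge1-\varepsilon$. This follows from Lemma \ref{lem:clique} if $H$ contains $K_{k-1}$. If it does not, it follows from Theorem \ref{thm:free} for $k-1$ and $x-1$, which holds by the choice of $k$.

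For each $u\in S$, fix in advance three neighbours of $u$ other than $v$. Let $j(u)$ be the number of them that lie in $I$, and define
$$
   b(u)=\frac\varepsilon4+\frac12\binom{j(u)}2\quad(u\in S),\qquad\qquad b(u)=a(u)\quad(u\notin S\cup I).
$$
Whether or not $u\in S$, a vertex $u$ of degree $0$, $1$, or $2$ in $G-I$ has $b(u)\ge1$, $b(u)\ge\frac12$, or $b(u)\ge\varepsilon/4$, respectively. Write $b(C)=\sum_{u\in V(C)}b(u)$.

\begin{claim}
\label{claim:components}
We have $g(C)+b(C)\ge1$ for every component $C\ne H$, and $g(H)+b(H)\ge\frac12$.
\end{claim}

Let $C\ne H$. If $C$ is a tree, then it is a single vertex or has two leaves, so $b(C)\ge1$. Suppose that $C$ is unicyclic and not a triangle. Then $C$ has a leaf or is a cycle of length at least 4, so $b(C)\ge\varepsilon$, while $g(C)\ge1-\varepsilon$. In the remaining cases $g(C)\ge1$.

For $H$, we may assume that it is $K_{k-1}$ with appended trees, since otherwise $g(H)\ge1-\varepsilon>\frac12$. If $H$ has a leaf, then $b(H)\ge\frac12$. If not, then $H=K_{k-1}$. Since $G$ contains no $K_k$, some vertex $u$ of $H$ is not adjacent to $v$. This vertex is not in $S$, and it has a neighbour in $I$ because its degree in $G$ is at least $k-1$. Thus $b(u)\ge\frac12$, and the claim is proved.

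\smallskip

Since $a(u)=1$ for $u\in S$, Claim \ref{claim:components} gives
$$
   Z=k-\sum_{u\in S}b(u)+\sum_C\bigl(g(C)+b(C)-1\bigr)\ge k-\frac12-\sum_{u\in S}b(u).
$$
By (\ref{eq:triple}) and the inequalities $k\le y$ and $z\ge4$,
$$
   \E\sum_{u\in S}b(u)\le k\Bigl(\frac\varepsilon4+\frac3{2yz}\Bigr)\le\frac{y^2}{4z^3}+\frac3{2z}\le\frac{25}{256}+\frac38<\frac12.
$$
Hence $\E Z>k-1$, and (\ref{eq:Z}) yields $w(G)<t_kz/y$. This contradiction proves Theorem \ref{thm:free}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We have seen that $G_{n,k}$ attains the bound. If $n\le k+1$, then $G$ contains $K_k$. So either $G=K_k$, or $G$ is $K_k$ with one more vertex of degree $d\ge2$ and $P_G(x)=\ff{x}{k}(x-d)$. The theorem follows in both cases.

Let $n\ge k+2$. As $x$ is admissible, either $x=k$ or $x\ge k+1$. If $x=k$, then $P_G(x)=0$ or Theorem \ref{thm:EEFH} applies. Suppose that $x\ge k+1$. If $G$ contains no $K_k$, or if $\sur_k(G)\ge2$, then Theorem \ref{thm:free}, Lemma \ref{lem:clique}(b) and (\ref{eq:gamma}) give
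$$
   w(G)\le t_kz/y<t_k\gamma_{n-k+1}.
$$
Otherwise $G$ is a 2-connected graph containing $K_k$ with surplus at most 1, and so $G\cong G_{n,k}$.
\end{proof}

\begin{cor}
\label{cor:connected}
Let $k\ge4$, let $G$ be connected with $\chi(G)\ge k$, and let $x\ge k$ be admissible for $G$. Then $(\ref{eq:tomescu})$ holds, with equality if and only if $G$ is $K_k$ with appended trees.
\end{cor}

\begin{proof}
Some block $F$ has $\chi(F)\ge k$. By Theorem \ref{thm:main}, $w(F)\le t_k$, with equality only if $F=K_k$. Every other block is an edge, with $w=1$, or contains a cycle and has $0\le w\le\gamma_3<1$.
\end{proof}

\section{Proof of Theorem \ref{thm:ell}}

Fix integers $x\ge k\ge4$ and $\ell\ge3$. Implicit constants depend only on these, and $n$ is large. Call a graph \emph{standard} if its vertex set has a partition $K\cup A\cup U$ with the following properties: $K$ is a clique of order $k-1$, $A$ is an independent set of order $\ell$, each vertex of $K$ has a neighbour in $A$, and each of the $r$ vertices of $U$ has neighbourhood $A$. For $x=k$, the reduction to such graphs is due to Engbers, Erey, Fox, and He \cite{EEFH}, and our analysis of standard graphs follows their division into two types.

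The graph $G_{n,k,\ell}$ is standard and $k$-chromatic. It is also $\ell$-connected. Indeed, after fewer than $\ell$ vertices are deleted, the rest of $A\cup U$ is connected. Moreover, one of the $m-1$ matching edges or one of the $\ell-m+1$ vertices joined to all of $K$ survives, and it connects the rest of $K$ to $A$. Colouring $A$ with a single colour shows that $G_{n,k,\ell}$ has at least $\ff{x}{k}y^r$ $x$-colourings.

\begin{lemma}
\label{lem:standard}
If $n$ is sufficiently large, then every $\ell$-connected $k$-chromatic graph $G$ of order $n$ with $P_G(x)\ge\ff{x}{k}y^r$ is standard.
\end{lemma}

\begin{proof}
The hypothesis says that $w(G)\ge t_ky^{1-\ell}$. We first show that $G$ has a vertex cover of bounded size.

As long as two vertices collide with probability greater than $2/y$, identify them. By (\ref{eq:collision}), each step at least doubles $w$. Since $w\le1$, the process ends after $O(1)$ steps with a graph $G'$. Take an ordering of $G$ from Lemma \ref{lem:st}. Let $X'\subseteq V(G')$ consist of the vertices created by identification and the images of the first and last vertex of this ordering. Consider the two orderings of $G'$ in which $X'$ comes first and the other vertices follow in the given order or in its reverse. In both, every vertex outside $X'$ has an earlier neighbour.

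Let $T$ be the set of vertices outside $X'$ that have degree at least 2 in $G'$. Each vertex of $T$ has a neighbour in $X'$ or has degree at least 3. So it has two earlier neighbours in at least one of the orderings, and its gain there is at least $1-2/y$ by (\ref{eq:psi}) and (\ref{eq:pairs}). Lemma \ref{lem:over} now gives
$$
   t_ky^{1-\ell}\le w(G')\le(x/y)^{|X'|}(z/y)^{(1-2/y)|T|/2}.
$$
As $y\ge3$, it follows that $|T|=O(1)$. Every vertex outside $X'\cup T$ has just one neighbour in $G'$, and this neighbour is in $X'$. Hence $T$ and the preimage of $X'$ form a vertex cover $Y$ of $G$ of bounded size.

Suppose now that there is an infinite sequence of counterexamples with $n\to\infty$. Pass to a subsequence in which, for each subset of $Y$, the number of vertices outside $Y$ with that neighbourhood is constant or tends to infinity. Add the vertices of the first kind to $Y$. We may then assume that $G[Y]$ is a fixed graph, and that the vertices outside $Y$ have fixed distinct neighbourhoods $A_1,\dots,A_j$, each of size at least $\ell$ and each occurring a number of times that tends to infinity.

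The number of colourings in which some $A_i$ is not monochromatic is $o(y^n)$. Let $G^*$ be obtained from $G$ by identifying the vertices of $A_i$, for every $i$. This creates no loop, since otherwise $P_G(x)=o(y^n)$. The vertices outside $Y$ become leaves, so $w(G^*)$ and $\rho=n-|G^*|$ are constant along the sequence. From $P_G(x)=P_{G^*}(x)+o(y^n)$ we obtain
$$
   w(G^*)\,y^{-\rho}\ge t_k\,y^{1-\ell}.
$$
But $\rho\ge\ell-1$, and $w(G^*)\le t_k$ by Corollary \ref{cor:connected}. Thus both are equalities. It follows that $j=1$, that $|A_1|=\ell$, and that $G^*$ is $K_k$ with appended trees.

Since $G$ is 2-connected, the image of $A_1$ is the only possible cutvertex of $G^*$. So it lies in the clique, and all vertices outside the clique are leaves adjacent to it. In $G$ these vertices have degree at least $\ell$, so their neighbourhood is $A_1$. Hence $G$ is standard, a contradiction.
\end{proof}

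It remains to compare standard $\ell$-connected $k$-chromatic graphs. Let $G$ be such a graph. For $u\in K$ let $A_u=A\sm N(u)$, and put
$$
   \sigma(G)=\sum_{u\in K}\bigl(2^{|A_u|}-1\bigr).
$$
The neighbourhood of a nonempty set $J\subseteq K$ separates $J$ from $U$, so it has at least $\ell$ vertices. This means that
\begin{equation}
   \Bigl|\bigcap_{u\in J}A_u\Bigr|\le k-1-|J|.
\label{eq:hall}
\end{equation}
No two sets $A_u$ and $A_{u'}$ cover $A$. Otherwise we could colour $K$ with $k-1$ colours, use only the colours of $u$ and $u'$ on $A$, and give $U$ a third colour.

Let $N_i$ be the number of $x$-colourings of $G-U$ that use exactly $i$ colours on $A$. Then $P_G(x)=\sum_iN_i(x-i)^r$ and $N_1=\ff{x}{k}$. To compute $N_2$, choose two colours and one of the $2^\ell-2$ ways to use both on $A$. By the previous paragraph, at most one of the two colours appears on $K$. A vertex $u\in K$ can take one of them exactly when the corresponding part of $A$ is contained in $A_u$. Therefore
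$$
   N_2=\binom x2\Bigl((2^\ell-2)\,\ff{z}{k-1}+2\sigma(G)\,\ff{z}{k-2}\Bigr)=\ff{x}{k}\bigl((2^{\ell-1}-1)(x-k)+\sigma(G)\bigr).
$$
In $G_{n,k,\ell}$, there are $m-1$ sets $A_u$ of size $m-2$ and $k-m$ sets of size $m-1$. So $\sigma(G_{n,k,\ell})$ equals $\sigma_0=(2k-m-1)2^{m-2}-k+1$. Since $N_i=O(1)$ for all $i$, the theorem follows from the next claim.

\begin{claim}
We have $\sigma(G)\le\sigma_0$. If $\ell\le k$, then equality holds only for $G\cong G_{n,k,\ell}$.
\end{claim}

By (\ref{eq:hall}), $|A_u|\le k-2$ for all $u$. This proves the inequality when $\ell\ge k$. Let $\ell\le k$, so that $m=\ell$.

Suppose first that some $a\in A$ is joined to all of $K$. Let $B\subseteq A\sm\{a\}$ and $J=K\sm N(B)$. If $J\ne\emptyset$, then (\ref{eq:hall}) gives $|B|\le k-1-|J|=|N(B)\cap K|$. If $J=\emptyset$, the same inequality holds because $\ell\le k$. By Hall's theorem, $A\sm\{a\}$ can be matched into $K$, so $G$ contains $G_{n,k,\ell}$ as a spanning subgraph. Each further edge between $A$ and $K$ decreases $\sigma$, and we are done.

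Suppose now that no vertex of $A$ is joined to all of $K$. Then for each $u\in K$ there is a vertex $a_u\in A$ whose only non-neighbour in $K$ is $u$. Otherwise a $(k-1)$-colouring of $K$ would extend to $A$ without using the colour of $u$, and that colour could be given to $U$. Hence $|A_u|\le\ell-k+2\le\ell-2$ for all $u$. If $\ell<k$, this gives $\sigma(G)<\sigma_0$. If $\ell=k$, then by (\ref{eq:hall}) with $J=K$, the one vertex of $A$ that is not of the form $a_u$ is missing from some $A_u$. For this $u$ we have $|A_u|=1<\ell-2$, and again $\sigma(G)<\sigma_0$. This proves the claim and Theorem \ref{thm:ell}.

\section{Proof of Theorem \ref{thm:real}}

When $x$ is not admissible, the terms of (\ref{eq:patterns}) can have either sign. Part (a) exploits this in the way that Woodall \cite{Woodall} used complete bipartite graphs to produce large real chromatic roots.

(a) Fix an integer $s>\max\{2x,\ell\}$ and let $r\ge s$. Let $G$ be the join of an independent set of size $s$ with the disjoint union of $K_{k-1}$ and $r$ isolated vertices. This graph is $\ell$-connected and $k$-chromatic. Sorting colourings by the number $j$ of colours on the set of size $s$ gives the polynomial identity
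$$
   P_G(x)=\sum_{j=1}^sS(s,j)\,\ff{x}{j+k-1}\,(x-j)^r,
$$
where $S(s,j)$ is a Stirling number of the second kind. For $1\le j<s$ we have $|x-j|<s-x$. Also $\ff{x}{s+k-1}\ne0$, since $x$ is not an integer. So the term with $j=s$ dominates as $r\to\infty$, and it is positive for one of the two parities of $r$. Since $s-x>x-1$, the quotient $P_G(x)/(x-1)^{|G|}$ tends to infinity along that parity.

\smallskip

(b) Let $N=2s$ be the largest even integer with $k+2N-2\le n$, and let $F=K_{s,s}$. By a theorem of Stanley \cite{Stanley}, $|P_F(-1)|$ is the number of acyclic orientations of $F$. The vertex orderings that alternate between the two sides, starting from a fixed side, give distinct acyclic orientations. Hence
$$
   |P_F(-1)|\ge(s!)^2\ge\Bigl(\frac N{2e}\Bigr)^N.
$$
Let $h=N/200$, which is at least $k$ when $n$ is large. Put $x_j=h+jh/N$ for $0\le j\le N$, and let $x$ be the point $x_j$ at which $|P_F|$ is largest. Since $P_F$ has degree $N$ and $|-1-x_j|\le3h$, Lagrange interpolation gives
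$$
   |P_F(-1)|\le|P_F(x)|\sum_{j=0}^N\frac{(3h)^N}{(h/N)^N\,j!\,(N-j)!}=|P_F(x)|\,\frac{(6N)^N}{N!}\le(6e)^N|P_F(x)|.
$$
As $12e^2<100$ and $x\le N/100$, it follows that $|P_F(x)|>x^N$. Thus $|w_x(F)|>1$.

Attach two copies of $F$ to $K_k$, each at a single vertex, and add leaves to reach order $n$. The resulting graph $G$ is connected and $k$-chromatic, and $w_x(G)=t_k\,w_x(F)^2>t_k$. So (\ref{eq:tomescu}) fails at $x$. Finally, $x\ge N/200\ge n/500$ when $n$ is large. \qed

\section{Conclusion}

Theorem \ref{thm:main} settles the 2-connected problem for all integers $x\ge k\ge4$. For $\ell>k$, Theorem \ref{thm:ell} gives the first two terms of the maximum but does not identify the extremal graph. Lemma \ref{lem:standard} reduces that question, for large $n$, to a finite problem about the sets $A_u$. For real $x$, the least threshold beyond which (\ref{eq:tomescu}) holds for all connected $k$-chromatic graphs of large order $n$ lies between $n/500$ and $n-1$. We have not tried to optimize the constant.

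The factor $(x-2)/(x-1)$ gained in Theorem \ref{thm:free} is enough for Conjecture \ref{conj:BE}, but we do not expect it to be sharp. The join of $K_{k-3}$ and $C_5$ contains no $K_k$ and has chromatic polynomial $\ff{x}{k}\bigl((x-k+2)^2+1\bigr)$. It would be interesting to know whether, for $k\ge5$, this graph with appended trees has the most $x$-colourings among connected $k$-chromatic graphs of given order without $K_k$. For $k=4$ and $n\ge7$, the Moser spindle with appended trees does better and is the natural candidate.

\end{document}
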